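\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prob}{Problem}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\B}{{\cal B}}
\newcommand{\hgt}{\mathop{\rm ht}}
\newcommand{\eop}{\ \rule{3mm}{3mm}\medskip}

\begin{document}
\title{{\bf Closed words and Dunkl elements in bracket algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kirillov and Maeno stated that the Dunkl elements of their {\it bracket
algebra} generate the coinvariant algebra for the classical and dihedral
Coxeter groups and, after quantization, the small quantum cohomology ring of
the flag variety for the classical types and $G_2.$ We give one short proof of
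both statements for the types $A_n,$ $D_n$ and $B_2.$ It rests on the fact that
$k$ reflections with product $1$ have roots spanning at most $k/2$ dimensions.
In all the remaining cases, namely $B_n,$ $C_n$ $(n\geq 3),$ $G_2$ and $I_2(m)$
$(m\geq 5),$ we show that the statements are false. We then add relations which
make the first statement true for every finite Coxeter group, and the second
for every Weyl group.
\end{abstract}

\section*{Introduction}

S. Fomin and A. N. Kirillov \cite{FK} found the cohomology ring of the flag
variety of type $A$ inside a noncommutative quadratic algebra, as the subalgebra
generated by the Dunkl elements. A. Postnikov \cite{Po} proved the quantum
version by means of a Pieri formula. Kirillov and T. Maeno \cite{KM} then
defined a bracket algebra $BE$ for each finite Coxeter group, together with a
quantization $qBE.$ Their main result \cite[Theorems 5.1 and 7.2]{KM} has two
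parts.
\begin{itemize}
\item[(C)] For the classical types and $I_2(m),$ the Dunkl elements of $BE$
generate a copy of the coinvariant algebra.
\item[(Q)] For the classical types and $G_2,$ the Dunkl elements of $qBE$
generate a copy of $QH^*(G/B).$
\end{itemize}
The difficulty is to show that the invariant polynomials vanish at the Dunkl
elements. In \cite{FK}, \cite{Po} and the later equivariant version \cite{KM2}
this is done for type $A,$ using cyclic relations of every degree. The
calculations for the other types are only indicated in \cite{KM}. Y. Bazlov
\cite{Ba} has a uniform proof of the analog of (C) in the Nichols-Woronowicz
algebra. It depends on the nondegenerate pairing of that algebra, and so does not
apply to $BE.$

The purpose of this note is to give a simpler proof of (C) and (Q). They cannot
be proved for the whole list above, because part of the list is wrong. We prove
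them for $A_n,$ $D_n$ and $B_2,$ and disprove them in every other listed case.

The proof is as follows. Shift the Dunkl elements $\theta(x)$ to $x+\theta(x),$
substitute them into an invariant, and consider the lowest term of the error.
This term commutes with all $x,$ so it consists of words whose reflections
multiply to $1.$ If the degree of the invariant is less than twice the rank,
each such word lies in a proper parabolic subsystem, and induction finishes the
argument. No cyclic relation, Pieri formula or Hopf structure is needed, and in
types $A$ and $D$ we never write down an invariant of degree above two.

Several ingredients come from earlier work. The shifted elements are those of
\cite{KM2}. The identity we prove for them is an analog of identities for
elliptic Dunkl operators \cite{EFMV}, \cite{CM}. In \cite{CM}, too, one looks at
the terms with trivial group element, and these are evaluated by the Yang-Baxter
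equation. Our Lemma 1.1 is a special case of L. Scott's inequality \cite{Sc}, and
a related bound for words in the Fomin-Kirillov algebra is used by Y. Zhang
\cite{Zh}. We assume standard facts on reflection groups \cite{Hu} and B. Kim's
presentation of $QH^*(G/B),$ in terms of which (Q) is formulated. No result of
\cite{KM} is assumed.

The contents are arranged as follows. Sections 1 and 2 contain the definitions.
In Section 3 we verify the Bruhat representation, which is needed for
injectivity. The proof just described occupies Sections 4 and 5.

In Section 6 we repair the false cases by adding relations, see Theorem 6.1 and
Proposition 6.1.

Section 7 contains the one calculation needed for $B_2,$ and the
counterexamples. All of them can be checked by hand.

\section{Coxeter groups and invariants}
\subsection{Root systems}
Let $V$ be a Euclidean space with an orthonormal basis $\{e_i\},$ and let
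$\Delta\subset V$ be a finite reduced root system of rank $n,$ not necessarily
spanning $V.$ It is given either in the crystallographic normalization or with
roots of unit length. We write $W,$ $l,$ $\Delta_+$ and $\Sigma$ for the
reflection group, its length function, the positive roots and the simple roots,
and put $\gamma^\vee=2\gamma/(\gamma,\gamma).$

Let $P$ be the symmetric algebra of $V,$ and $P^W_+$ the set of invariants
without constant term. The coinvariant algebra $P_W=P/(P^W_+)$ is a complete
intersection of dimension $|W|.$ Hence each of its nonzero ideals contains its
top component, which has degree $|\Delta_+|.$

\begin{lem}
If $s_{\beta_1}\cdots s_{\beta_k}=1,$ then the span $L$ of the roots
$\beta_1,\ldots,\beta_k$ has dimension at most $k/2.$
\end{lem}
{\it Proof.} For $x\in L$ put
$c_i(x)=(s_{\beta_{i+1}}\cdots s_{\beta_k}x,\beta_i^\vee).$ By telescoping,
\[ \sum_i c_i(x)\beta_i=x-s_{\beta_1}\cdots s_{\beta_k}x=0. \]
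So $x\mapsto (c_i(x))$ maps $L$ to the space of linear relations among the
$\beta_i,$ of dimension $k-\dim L.$ This map is injective: if all $c_i(x)$
vanish, then $x$ is orthogonal to $\beta_k,\beta_{k-1},\ldots,\beta_1$ in
turn.\eop

\subsection{Quantum invariants}
We treat two cases together. In the {\it quantum case} $\Delta$ is
crystallographic and $R=\R[q_\alpha\mid\alpha\in\Sigma],$ with
$\deg q_\alpha=2.$ In the {\it case $q=0$} the root system is arbitrary, all
$q_\alpha$ are zero, and $R=\R.$

In the quantum case, for $\beta=\sum_{\alpha\in\Sigma} n_\alpha\alpha^\vee$ put
$q^\beta=\prod q_\alpha^{n_\alpha}$ and $\hgt\beta=\sum n_\alpha.$ Let
$\partial_i=\partial/\partial e_i,$ and let $\delta_i$ be the $P$-linear
derivation with $\delta_iq^\beta=(e_i,\beta)q^\beta.$ The Poisson bracket and the
Hamiltonian of the Toda lattice are
\[ \{F,G\}=\sum_i(\partial_iF\,\delta_iG-\delta_iF\,\partial_iG),\qquad
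H=\sum_ie_i^2-\sum_{\alpha\in\Sigma}(\alpha^\vee,\alpha^\vee)q_\alpha. \]
We use the following facts \cite{Ko}, \cite{Kim}. For every $f\in P^W$ there is
a $J_f\in P\otimes R$ with $J_f|_{q=0}=f$ and $\{H,J_f\}=0.$ The small quantum
cohomology ring of $G/B$ is
\[ {\cal H}=(P\otimes R)/(J_f\mid f\in P^W_+). \]
When $q=0$ we put $J_f=f,$ so that ${\cal H}=P_W.$

The element $J_f$ is {\it unique.} Indeed, if $G\neq0$ vanishes at $q=0$ and
$gq^\beta,$ $g\in P,$ is a term of $G$ of least degree in $q,$ then the
coefficient of $q^\beta$ in $\{H,G\}$ is $2\beta g\neq0.$ In particular
$f\mapsto J_f$ is a homomorphism of graded algebras.

\section{Bracket algebra}
\subsection{Generators and relations}
A plane spanned by roots contains $2m$ of them, $m\geq 2.$ We number them
$\gamma_i,$ $i\in\Z,$ in angular order, so that $\gamma_{i+m}=-\gamma_i.$ Then
$s_{\gamma_{i+k}}\gamma_i=-\gamma_{i+2k},$ and the rotation
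$s_{\gamma_i}s_{\gamma_{i+k}}$ does not depend on $i.$

\begin{dfn}
Let $E$ be the $R$-algebra generated by symbols $[\gamma]=-[-\gamma],$
$\gamma\in\Delta,$ with the following relations.\\
{\rm (i)} $[\gamma]^2=q_\gamma$ for $\gamma\in\Sigma,$ and $[\gamma]^2=0$ for the
other positive roots.\\
{\rm (ii)} For each plane as above and $0<k<m,$
\[ \sum_{i\in C}[\gamma_i][\gamma_{i+k}]=0. \]
Here $C=\Z/m$ in the unit normalization, while in the crystallographic one $C$
runs over the cosets of the subgroup of $\Z/m$ generated by $k.$
\end{dfn}

For a plane with $m\geq4,$ put $k=\lfloor m/2\rfloor-1$ and define the
{\it $4$-term elements}
\[ T_j=[\gamma_j]U_j+U_j[\gamma_j],\qquad
U_j=[\gamma_{j-k}][\gamma_{j-k+1}]\cdots[\gamma_{j+k}]
+[\gamma_{j+k}][\gamma_{j+k-1}]\cdots[\gamma_{j-k}]. \]

\begin{dfn}
The algebra $BE$ is the quotient of $E,$ with $q=0,$ by all $4$-term elements.
The algebra $qBE$ is the quotient of $E,$ in the quantum case, by those $4$-term
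elements which are selected in {\rm \cite[Definition 6.1 and Section 9]{KM}.}
We write $\B=\B(\Delta)$ for either algebra.
\end{dfn}

\begin{rem}
{\rm In the unit normalization these are the relations of
\cite[Definition 2.1]{KM} together with their $W$-conjugates, see
\cite[Remark 2.1]{KM}. In the crystallographic one, (ii) gives the quadratic
relations listed in \cite[Section 9]{KM}. Types $A$ and $D$ have no 4-term
elements, and for $qBE(B_2)$ the selected one has $\gamma_j=e_1.$ For the other
types we only use the fact that $qBE$ maps onto $BE.$}
\end{rem}

\subsection{Closed words and subsystems}
Since $q_\alpha=[\alpha]^2,$ the words $[\beta_1]\cdots[\beta_k]$ span $E$ over
$\R.$ Such a word has {\it degree} $k$ and {\it $W$-degree}
$s_{\beta_1}\cdots s_{\beta_k},$ and its {\it support} is the span of
$\beta_1,\ldots,\beta_k.$ In each defining relation all terms have the same
degree, $W$-degree and support. In particular $E$ and $\B$ are graded by
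$\Z\times W.$ We call an element {\it closed} if it is homogeneous of
$W$-degree $1.$

Let $L$ be a subspace spanned by roots. There is an endomorphism $\pi_L$ of $\B$
which fixes the words with support in $L$ and kills the others. If $q=0$ or
$\Delta\cap L$ is simply laced, there is also a homomorphism
$\iota_L:\B(\Delta\cap L)\to\B(\Delta),$ $[\gamma]\mapsto[\gamma].$ It keeps the
parameters $q_\alpha,$ $\alpha\in\Sigma\cap L,$ and sends those of the other
simple roots of $\Delta\cap L$ to zero.

\section{Bruhat representation}
The following representation is due to \cite{FK} and \cite{KM}. We obtain it as
a limit of trigonometric operators, in the spirit of \cite{BFP} and \cite{BFV}.

\begin{prop}
The algebra $E$ acts on the group ring $R\langle W\rangle$ as follows: for
$\gamma\in\Delta_+,$
\[ [\gamma]\,w=\begin{cases}
ws_\gamma&\text{if } l(ws_\gamma)=l(w)+1,\\
q^{\gamma^\vee}ws_\gamma&\text{if } l(ws_\gamma)=l(w)+1-2\hgt\gamma^\vee
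\text{ (quantum case only),}\\
0&\text{otherwise.}\end{cases} \]
\end{prop}
{\it Proof.} Let $t$ be a variable and $\varepsilon(\gamma)=\pm1$ the sign of a
root. For $\gamma>0$ put $z=t^{2\hgt\gamma^\vee}q^{\gamma^\vee}$ (so $z=0$ if
$q=0$) and $c(\pm\gamma)=\pm(1+z)/(1-z).$ Define
\[ b_\gamma w=\tfrac12\bigl(c(\gamma)+\varepsilon(w\gamma)\bigr)\,
t^{\,l(ws_\gamma)-l(w)-1}\,ws_\gamma . \]
In the quantum case $l(s_\gamma)\leq2\hgt\gamma^\vee-1,$ by induction on the
height, since a simple reflection lowers any nonsimple positive coroot. Hence
$b_\gamma$ is regular at $t=0,$ and its value there is the stated operator. We
have $b_{-\gamma}=-b_\gamma$ and $b_\gamma^2=t^{-2}z/(1-z)^2,$ which gives (i).

For (ii), put $c_i=c(\gamma_i)$ and $\varepsilon_i=\varepsilon(w\gamma_i).$ Then
$\sum_{i\in C}b_{\gamma_i}b_{\gamma_{i+k}}w$ is a multiple of
\[ \sum_{i\in C}(c_{i+k}+\varepsilon_{i+k})(c_i-\varepsilon_{i+2k})
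=\sum_{i\in C}c_ic_{i+k}-\sum_{i\in C}\varepsilon_i\varepsilon_{i+k}. \]
Passing to the subsystem $\{\pm\gamma_i\mid i\in C\},$ we may assume $C=\Z/m.$
The last sum is $m-2k,$ because $\varepsilon_i=1$ for $m$ consecutive indices. If
$q=0,$ the same holds for $\sum c_ic_{i+k}.$ In the quantum case we now have
$m\in\{2,3,4,6\}$ and $k\in\{1,m-1\},$ and it suffices to take $k=1.$ If
$\gamma_j^\vee=\gamma_{j-1}^\vee+\gamma_{j+1}^\vee,$ the addition formula for
$\coth$ reads $c_{j-1}c_j+c_jc_{j+1}=c_{j-1}c_{j+1}+1.$ Thus deleting a coroot
which is the sum of its neighbors lowers $\sum c_ic_{i+1}$ by $1.$ For $A_2,$
$B_2$ and $G_2$ one can delete the $m-2$ nonsimple positive coroots in this way,
highest first, and the sum is then $0.$ So it was $m-2.$\eop

If $q=0,$ every generator raises the length. Nonempty closed words therefore act
as zero, and we have a representation of $BE.$

\section{Dunkl elements}
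Let $A$ be a quotient of $E$ by a $\Z\times W$-graded ideal. We make $P\otimes A$
an algebra by the rule $ag=w(g)a$ for $g\in P$ and $a$ of $W$-degree $w.$ The
subalgebra $P^W$ is central.

\begin{dfn}
The Dunkl element and the shifted Dunkl element of $x\in V$ are
\[ \theta(x)=\sum_{\gamma\in\Delta_+}(x,\gamma^\vee)[\gamma],\qquad
D(x)=x+\theta(x). \]
\end{dfn}
The Dunkl elements of \cite{KM} span the space $\theta(V).$ We put
$\theta_i=\theta(e_i).$

\begin{lem}
The $\theta(x)$ commute with each other, and so do the $D(x).$
\end{lem}
{\it Proof.} The commutator of $\theta(x)$ and $\theta(y)$ is the sum, over all
planes, all $0<k<m$ and all $i\in\Z/m,$ of the terms
$(x\wedge y,\gamma_i^\vee\wedge\gamma_{i+k}^\vee)[\gamma_i][\gamma_{i+k}].$ The
bivector $\gamma_i^\vee\wedge\gamma_{i+k}^\vee$ is constant for $i\in C,$ so the
sum is zero by (ii). Moreover,
$x\theta(y)-\theta(y)x=\sum_{\gamma>0}(x,\gamma^\vee)(y,\gamma^\vee)\,
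\gamma\otimes[\gamma]$ is symmetric in $x$ and $y.$\eop

We can thus substitute $\theta$ or $D$ into any element of $P\otimes R.$ For
$f\in P^W$ homogeneous of degree $d>0,$ write
\begin{equation}
F=J_f(D)-f=F_1+\cdots+F_d,\qquad F_k\in P^{d-k}\otimes A^k, \label{F}
\end{equation}
where superscripts denote degrees. Note that $F_d=J_f(\theta).$

\begin{lem}
{\rm (1)} If $F_1=\cdots=F_{k-1}=0,$ then $F_k$ is closed.\\
{\rm (2)} $H(D)=\sum_ie_i^2.$
\end{lem}
{\it Proof.} (1) The element $F$ commutes with $x+\theta(x).$ Taking the part of
degree $k$ in $A,$ we see that $F_k$ commutes with $x.$ Its component of
$W$-degree $w$ is therefore annihilated by $x-wx$ for all $x\in V.$ Since
$P\otimes A$ is a free $P$-module, this component is zero unless $w=1.$

(2) Take $f=\sum e_i^2,$ so that $J_f=H.$ Closed words have even length. By (1),
$F_1=0$ and $F_2$ is the closed part of $H(\theta).$ This is
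$\sum_{\gamma>0}(\gamma^\vee,\gamma^\vee)[\gamma]^2
-\sum_{\alpha\in\Sigma}(\alpha^\vee,\alpha^\vee)q_\alpha=0.$\eop

\section{Subalgebra generated by the Dunkl elements}
\begin{thm}
For the types $A_n,$ $D_n$ and $B_2=C_2,$ the map $x\mapsto\theta(x)$ induces
isomorphisms
\[ P_W\cong\R[\theta(V)]\subset BE,\qquad
QH^*(G/B)\cong R[\theta(V)]\subset qBE. \]
The first isomorphism also holds for $I_2(m),$ $m\leq4.$
\end{thm}

\begin{thm}
For the types $B_n$ and $C_n$ with $n\geq3,$ $G_2,$ and $I_2(m)$ with $m\geq5,$
there is an $f\in P^W_+$ such that $f(\theta)\neq0$ in $BE.$ In the
crystallographic cases it follows that $J_f(\theta)\neq0$ in $qBE.$
\end{thm}

Theorem 5.2 is proved in Subsections 7.2 and 7.3. The main step towards
Theorem 5.1 is the following.

\begin{prop}
Suppose that all components of $\Delta$ are of type $A$ or $D,$ or that $\Delta$
is of type $B_2$ or $I_2(4).$ Then $J_f(D)=f$ in $P\otimes\B$ for all $f\in P^W.$
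In particular, $J_f(\theta)=0$ for $f\in P^W_+.$
\end{prop}
{\it Proof.} We keep $V$ fixed and use induction on the rank $n,$ the case $n=0$
being trivial. Let $f$ be homogeneous of degree $d>0,$ and let $F$ be as in
(\ref{F}).

Let $L$ be spanned by roots, with $\dim L<n,$ and let $J^L_f$ be the quantum
invariant of $f$ for the system $\Delta\cap L.$ By uniqueness, $J_f$ and $J_f^L$
become equal when all $q_\alpha$ with $\alpha\notin\Sigma\cap L$ are set to zero.
Hence $\pi_LF$ is the image under $\iota_L$ of the element (\ref{F}) for
$\Delta\cap L,$ and $\pi_LF=0$ by induction. So every $F_k$ is fixed by the
operator
\[ \Pi=\prod_{\dim L<n}(1-\pi_L), \]
which keeps the words with $n$-dimensional support and kills the others. If
$F\neq0,$ its first nonzero term $F_k$ is closed by Lemma 4.2 (1). Since
$\Pi F_k\neq 0,$ Lemma 1.1 gives $k\geq2n.$ Thus $F=0$ whenever $d<2n.$

It is enough to treat generators of $P^W.$ Their degrees are at most $r+1$ for a
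component $A_r,$ and at most $2r-2$ for a component $D_r.$ These are less than
$2n$ if $n\geq2.$ If $n=1,$ we can use linear invariants and $\sum e_i^2,$ and
the latter is covered by Lemma 4.2 (2). For $B_2$ and $I_2(4)$ one generator of
degree $4$ remains. For it the argument shows that $F$ equals the closed part of
$J_f(\theta),$ which is found to be zero in Subsection 7.1.\eop

\begin{lem}
Suppose that the Bruhat representation factors through $A,$ and that
$J_f(\theta)=0$ in $A$ for all $f\in P^W_+.$ Then the surjection
${\cal H}\to R[\theta(V)]\subset A$ is an isomorphism.
\end{lem}
{\it Proof.} At $q=0$ we get an action of $P_W$ on $\R\langle W\rangle.$ If
$\rho$ is strictly dominant, then $\theta(\rho)^{|\Delta_+|}\cdot1$ is a positive
multiple of the longest element. So the annihilator of $1\in W$ does not contain
the top component of $P_W,$ and it is zero. Now let $g_j\in P$ be homogeneous
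lifts of a basis of $P_W.$ They span ${\cal H}$ over $R,$ by induction on the
degree. The vectors $g_j(\theta)\cdot1$ are linearly independent at $q=0,$ hence
also over $R.$\eop

Theorem 5.1 follows from Propositions 3.1 and 5.1 and Lemma 5.1. For $qBE(B_2)$
one also needs that the 4-term element acts as zero, which is checked in
Subsection 7.1.

\begin{prob}
{\rm Does Theorem 5.1 hold in type $E$? For $E_6$ the argument above covers all
basic invariants except the one of degree $12.$}
\end{prob}

\section{Modified bracket algebra}
By Lemma 4.2, any missing relations can be chosen among the closed elements.

\begin{dfn}
Let $\overline E$ be the quotient of $E$ by the ideal generated by the
homogeneous closed elements which act as zero in the Bruhat representation.
\end{dfn}
For $q=0$ the new relations say that every nonempty closed word is zero, and
$\overline E$ is a quotient of $BE.$

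\begin{thm}
The Dunkl elements of $\overline E$ generate a copy of $P_W$ for every finite
Coxeter group if $q=0,$ and a copy of $QH^*(G/B)$ for every crystallographic root
system in the quantum case.
\end{thm}
{\it Proof.} By Lemma 5.1 it suffices to show that $F=0$ for $A=\overline E.$ If
$q=0,$ this is immediate from Lemma 4.2 (1).

In the quantum case, let $P\otimes\overline E$ act $P$-linearly on
$P\otimes R\langle W\rangle,$ with $g\in P$ multiplying the basis vector $w$ by
$w(g).$ It is enough to prove that $F$ acts as zero. Indeed, each $F_k$ then acts
as zero, by its degree in $P.$ Write the first nonzero one as
$\sum g_j\otimes a_j,$ with the $g_j$ linearly independent and the $a_j$ closed.
Each $a_j$ acts as zero, so $a_j=0$ in $\overline E,$ a contradiction.

We follow the Lagrangian argument of \cite{GK} and \cite{Kim}. At $q=0$ the
matrix of $D(x)$ is triangular, with diagonal entries $w(x)$ which are distinct
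for regular $x.$ So the $D(x)$ are simultaneously diagonalizable over
${\rm Frac}(P)[[q]].$ Let $\lambda_i$ be the eigenvalue of $D(e_i)$ on one of the
eigenlines, and $p$ the projector onto that line. Then $\lambda_i|_{q=0}=w(e_i)$
for some $w.$ By the formula of Proposition 3.1, the expression
$\delta_i\lambda_j={\rm tr}\,(p\,\delta_iD(e_j))$ is symmetric in $i$ and $j.$
The chain rule therefore gives
\[ \sum_i\Bigl((\partial_iH)(\lambda)\,\delta_i\bigl(J_f(\lambda)\bigr)
-(\partial_iJ_f)(\lambda)\,\delta_i\bigl(H(\lambda)\bigr)\Bigr)
=\{H,J_f\}(\lambda)=0. \]
By Lemma 4.2 (2), $H(\lambda)$ does not depend on $q.$ Hence
$\sum_i\lambda_i\delta_i(J_f(\lambda))=0.$ A nonconstant term $gq^\beta$ of
$J_f(\lambda)$ of least degree in $q$ would contribute
$w(\beta)gq^\beta\neq0$ to this sum. So $J_f(\lambda)=w(f)=f$ on every
eigenline.\eop

For $B_n$ and $C_n$ with $q=0,$ far fewer relations suffice. For
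$I\subset\{1,\ldots,n\},$ let $T_I$ be the part of the expansion of
$\sum_{i\in I}\theta_i^{2|I|}$ formed by the closed words with support
$\langle e_i\mid i\in I\rangle.$

\begin{prop}
For $B_n$ and $C_n,$ the Dunkl elements of $BE/(T_I: |I|\geq3)$ generate a copy
of $P_W.$
\end{prop}
{\it Proof.} The maps $\pi_L,$ $\iota_L$ and the Bruhat representation respect
the new relations. Run the induction of Proposition 5.1 over the subsystems
$\Delta\cap L.$ The only new generator of degree at least twice the rank is
$f=\sum_{i\in I}e_i^{2r},$ for the subsystem $B_r$ or $C_r$ on a set $I$ of size
$r\geq3.$ For it, $F=F_{2r}$ is closed and fixed by $\Pi,$ so $F=T_I=0.$ Now apply
Lemma 5.1.\eop

\begin{rem}
{\rm In the cases of Theorem 5.2, the subalgebra $\R[\theta(V)]\subset BE$ maps
onto $P_W\subset\overline E$ with nonzero kernel. Its dimension thus exceeds
$|W|,$ and its quantized version cannot be spanned over $R$ by $|W|$ elements. So
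no other choice of isomorphism saves (C) or (Q).}
\end{rem}

\section{Examples}
\subsection{The $B_2$-bracket algebra}
The simple roots are $e_1-e_2$ and $e_2,$ with parameters $q_1$ and $q_2.$ Put
$a=[e_1-e_2],$ $b=[e_1+e_2]$ and $u=[e_1].$ Then $a^2=q_1,$ $b^2=u^2=0,$
$ab=ba,$ and
\[ \theta_1=a+b+2u,\qquad\theta_2=-a+b+2[e_2],\qquad T=uaub+aubu+ubua+buau. \]
Here $H=e_1^2+e_2^2-2q_1-4q_2.$ For $f=e_1^2e_2^2$ we have
$J_f=(e_1e_2+q_1)^2-4q_2e_1^2,$ since $\{H,e_1e_2+q_1\}=8q_2e_1$ and
$\{H,q_2e_1^2\}=4q_2e_1(e_1e_2+q_1).$ Eliminating $\theta_2^2$ by $H(\theta)=0,$
we get
\[ J_f(\theta)=-\theta_1^4+2q_1\theta_1(\theta_1+\theta_2)+q_1^2 . \]
The closed part of $\theta_1(\theta_1+\theta_2)$ is $2b^2=0.$ A closed word in
$a,b,u$ contains $u$ an even number of times. Those of length four which do not
vanish by the quadratic relations above are $a^4$ and the four words of $T.$ So
the closed part of $\theta_1^4$ is $q_1^2+4T,$ and that of $J_f(\theta)$ is
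$-4T=0.$

Next, each word of $T$ acts as zero in the Bruhat representation. Otherwise there
is a closed path in $W$ with steps $u,a,u,b$ in cyclic order. A step changes the
length by $1$ or by $1-2\hgt\gamma^\vee,$ and the heights for $a,b,u$ are
$1,2,3.$ So only the step $b$ goes down. If the steps $u,a,u$ start at $w,$ then
$we_1,$ $-w(e_1+e_2)$ and $we_2$ are all positive. This is impossible, as their
sum is zero.

Finally consider $I_2(4)$ in the unit normalization, and put $a_i=[\gamma_i].$
Take $f=\sum_{j=0}^3(-1)^j\gamma_j^4.$ We have
$\theta(\gamma_j)=2a_j+\sqrt2(a_{j-1}+a_{j+1}),$ and the closed part of its
fourth power is $8T_j+4(a_{j-1}a_{j+1}-a_{j+1}a_{j-1})^2.$ The square does not
depend on $j,$ by (ii) with $k=2.$ So the closed part of $f(\theta)$ is zero.

\subsection{A counterexample for $B_n$ and $C_n,$ $n\geq3$}
We show that $\sum_i\theta_i^6\neq0$ in $BE.$ Killing the generators outside
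$\langle e_1,e_2,e_3\rangle,$ we may assume $n=3.$ Use signed indices, with
$e_{-i}=-e_i$ and $x_{-i}=-x_i.$ Put $[i,j]=[e_i-e_j],$ and let $u_i$ be the
generator in the direction $e_i.$ The algebra $BE$ is the same for the two types,
and
\[ \theta_i=\sum_{j\neq\pm i}[i,j]+\kappa u_i, \]
where $\kappa=2$ for $B_3$ and $\kappa=1$ for $C_3.$

Let the words act on Laurent polynomials in $x_1,x_2,x_3$ by
\[ [i,j]\mapsto\partial_{ij}=\frac{1}{x_i-x_j}(1-s_{e_i-e_j}),\qquad
u_i\mapsto x_i^{-1}. \]
These operators satisfy $[i,j]^2=0$ and all the relations (ii). Indeed, the
commutation relations are clear, and those of type $A_2$ are the usual 3-term
identities for divided differences. The remaining ones are
\[ \bigl([i,j]u_i-u_j[i,j]\bigr)+\bigl([j,-i]u_j-u_{-i}[j,-i]\bigr)=0, \]
and by the Leibniz rule the two summands act as $-1/(x_ix_j)$ and $1/(x_ix_j).$

If $X$ is a closed word of length six with exactly two letters $u_i,$ let
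$\phi(X)$ be the coefficient of $(x_1x_2x_3)^{-2}$ in $X\cdot1.$ Put $\phi(X)=0$
for all other words.

\begin{lem}
The functional $\phi$ is well defined on $BE.$
\end{lem}
{\it Proof.} We need $\phi(XrY)=0$ for words $X,Y$ and defining relations $r.$
Each $r$ is homogeneous in the degree, the $W$-degree and the number of letters
$u_i.$ So we only have to consider the cases where $r$ is $u_i^2$ or a 4-term
element. In both, $r$ is closed and contains two letters $u_i.$ We may therefore
assume that $X$ and $Y$ consist of letters $[i,j].$ If $Y$ is nonempty, then
$Y\cdot1=0.$ Otherwise we may assume that $X$ is closed, of length two or four,
and we claim that it acts as zero.

For length two this is $\partial_{ij}^2=0.$ For length four, Lemma 1.1 puts the
letters of $X$ in a subsystem $A_2$ or $A_1\times A_1.$ Its divided differences
are linear over its invariant rational functions, and over these all rational
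functions are spanned by polynomials of degree at most three. So a product of
four of them is zero.\eop

Let $X$ be a word occurring in $\theta_1^6$ with $\phi(X)\neq0.$ It ends in $u_1$
and has four letters $[1,j],$ among which both $|j|=2$ and $|j|=3$ occur. The
image of its $W$-degree in the symmetric group $S_3$ is trivial, so the values
$|j|$ form one of the patterns $2233,$ $3322,$ $2332,$ $3223.$ Two letters with
the same $|j|$ cannot be adjacent: $[1,j]^2$ acts as zero, and a factor
$[1,j][1,-j]$ would make the $W$-degree send $e_j$ to $-e_j.$ Hence
\[ X=[1,j][1,k]\,u_1\,[1,k'][1,j']\,u_1,\qquad |j'|=|j|\neq|k|=|k'|. \]
Following $e_{k'}$ and then $e_{j'},$ we see that this word is closed exactly
when $k'=-k$ and $j'=-j.$ This leaves eight words, and each of them acts by
\[ 1\mapsto\frac1{x_1}\mapsto\frac1{x_1x_j}\mapsto\frac1{x_1x_jx_k}
\mapsto\frac1{x_1^2x_jx_k}\mapsto\frac{-1}{x_1^2x_jx_k^2}
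\mapsto\frac1{x_1^2x_j^2x_k^2}. \]
The same holds for $\theta_2$ and $\theta_3.$ Therefore
\[ \phi(\theta_1^6+\theta_2^6+\theta_3^6)=24\kappa^2\neq0 . \]

\subsection{Counterexamples for $I_2(m),$ $m\geq5,$ and $G_2$}
We extend the scalars to ${\bf C}.$ Let
$\gamma_i=\cos(i\pi/m)e_1+\sin(i\pi/m)e_2,$ $a_i=[\gamma_i]$ and
$\zeta=\exp(\pi\sqrt{-1}/m).$ For $z_\pm=(e_1\pm\sqrt{-1}\,e_2)/2$ we have
\[ \theta(z_\pm)=\sum_{i\in\Z/m}\zeta^{\pm i}a_i, \]
and $f=z_+^m+(-z_-)^m$ is invariant. We show that $f(\theta)\neq0.$

Put $h_0=0$ and fix an integer $h_m.$ For
$h=(h_1,\ldots,h_{m-1})\in(\Z/m)^{m-1}$ let
\[ X(h)=a_{h_0+h_1}a_{h_1+h_2}\cdots a_{h_{m-1}+h_m}. \]
The sign is unambiguous, because each of $h_1,\ldots,h_{m-1}$ occurs twice. The
$W$-degree of a word of length $m$ is given by the alternating sum of its indices
modulo $m.$ So, up to sign, the $X(h)$ list once each the words of length $m$ of
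one $W$-degree.

Put $K_0=\{0\}$ and $K_m=\{h_m\},$ and choose two-element subsets
$K_r=\{b_r,c_r\}$ of $\Z/m,$ for $0<r<m,$ such that
\begin{equation}
K_{r-1}\cap K_{r+1}=\emptyset\qquad(0<r<m). \label{K}
\end{equation}
Let $\psi_r$ be the function equal to $1$ at $b_r,$ to $-1$ at $c_r,$ and to $0$
elsewhere. Define $\phi(X(h))=\prod_r\psi_r(h_r),$ and let $\phi$ vanish on the
words of any other degree or $W$-degree.

A factor $a_i^2$ in $X(h)$ means that $h_{r-1}=h_{r+1}$ for some $r,$ and then
$\phi(X(h))=0$ by (\ref{K}). A relation (ii) in the positions $r,r+1$ is a sum
over $h_r$ with the other entries fixed, and $\psi_r$ has sum zero. Thus $\phi$
is well defined on $E.$

Choose integer representatives, and put $N=h_m+\sum_r(b_r+c_r)$ and
$M=\prod_r(\zeta^{b_r-c_r}-\zeta^{c_r-b_r})\neq0.$ Then
\[ \phi\bigl(\theta(z_\pm)^m\bigr)
=\zeta^{\pm h_m}\prod_r(\zeta^{\pm2b_r}-\zeta^{\pm2c_r})
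=(\pm1)^{m-1}M\zeta^{\pm N}, \]
so $\phi(f(\theta))=M(\zeta^N-\zeta^{-N}).$ It remains to choose the sets so that
$m\nmid N$ and $\phi$ kills the ideal generated by the 4-term elements.
\medskip

{\it Even $m\geq6.$} The 4-term elements are closed of degree $m,$ and $X(h)$ is
closed only if $h_m\equiv0.$ Choose the sets successively subject to (\ref{K}),
with $h_m\notin K_{m-2}\cup\{0\}.$
\medskip

{\it Odd $m=2k+3\geq5.$} A word of a 4-term element has length $m-1,$ so it can
only occur at the beginning or at the end of $X(h).$ Its first two indices differ
by $\pm1$ or $\pm k,$ and so do its last two. In $X(h)$ these differences are
$h_2-h_0$ and $h_m-h_{m-2}.$ So it suffices to take $h_m=0$ and
$K_2=K_{m-2}=\{k+1,-k-1\}.$ Then choose $K_4,K_6,\ldots$ and
$K_{m-4},K_{m-6},\ldots$ successively, subject to (\ref{K}).
\medskip

In both cases $K_{m-1}$ may be any pair among the $m-2\geq3$ residues outside
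$K_{m-3}.$ Its sum takes at least two values modulo $m,$ so we can arrange that
$m\nmid N.$
\medskip

{\it Type $G_2.$} The relations of $BE$ are homogeneous in the number of long
roots. After rescaling the generators of the long roots, the Dunkl elements thus
have the form above with $m=6,$ up to a common factor. The relations (ii) are now
sums over cosets. So we also need $b_r-c_r$ to lie in the subgroup of $\Z/6$
generated by $h_{r+1}-h_{r-1},$ whenever $h_{r\pm1}\in K_{r\pm1}.$ Take
\[ K_0,\ldots,K_6=\{0\},\ \{1,4\},\ \{1,3\},\ \{0,3\},\ \{0,2\},\ \{1,4\},\ \{1\}. \]
For odd $r$ we have $b_r-c_r\equiv3,$ and $h_{r+1}-h_{r-1}$ is odd. For even $r$
we have $b_r-c_r\equiv\pm2,$ and $h_{r+1}-h_{r-1}$ is prime to $3.$ So this
condition and (\ref{K}) both hold. Finally $h_6=1\not\equiv0,$ and $N=20$ is not
divisible by $6.$ This completes the proof of Theorem 5.2.\eop

\end{document}
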